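# Rigidity of the neutral renormalization attractor by length and area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudko, Lim and Lyubich proved that a bi-infinite renormalization tower of neutral quadratic polynomials is determined by its combinatorics. We give a shorter proof, for all combinatorics, from the same a priori bounds. We compare only polynomials of bounded type whose rotation numbers have a common tail. Their external maps are conjugate near the critical value by a map with no bound on its dilatation. Two length–area estimates show that the small-scale limits of this map are conformal.

## Prologue

A rigidity proof in renormalization theory usually passes to limiting towers, builds a quasiconformal conjugacy between them, and rules out invariant line fields. With unbounded combinatorics, the limits cause most of the difficulty. They contain parabolic points, Cremer points and invariant sets that are not locally connected.

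Here we build the conjugacy before taking any limit, while the Siegel disks are still quasidisks. We lose all control of its dilatation, but Grötzsch's length–area method does not need that control. It needs only the sizes of the pieces on which the map is unknown.

## 1. Introduction

### 1.1. Sector renormalization

Let $f_\theta(z)=e^{2\pi i\theta}z+z^2$, with $\theta\in(-\frac12,\frac12)$ irrational. Sector renormalization $\mathcal R$ takes the first return map to a sector at $0$ and glues the sides of the sector by the dynamics. It acts on rotation numbers by $\mathfrak g(\theta)=-1/\theta \bmod 1$. The $n$th *symbol* of $\theta$ records the sign of $\mathfrak g^{n-1}\theta$ and the integer $\lfloor 1/|\mathfrak g^{n-1}\theta|\rfloor$. Allowing this integer to be $\infty$ compactifies the irrationals to a sequence space $\overline\Theta$; see [Li1].

A *tower* $\langle f_n\rangle_{n\ge0}$ is a limit of sequences $\langle\mathcal R^{n_k+n}f_{\theta_k}\rangle_{n\ge0}$. Its *combinatorics* is the limit of the symbols. Each $f_n$ has a *Mother Hedgehog* $H_n$, a full continuum containing $0$ and the critical point. The pre-renormalizations, which are the limits of the closest return iterates, generate a semigroup acting on $H_n$.

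### 1.2. The renormalization attractor

The attractor consists of the sequences $\langle f_n\rangle_{n\in\mathbb Z}$ all of whose forward tails are towers. For a full continuum $H$, let $N_\eta(H)$ be the set where its Green's function is less than $\eta$. This set contains a Euclidean neighborhood of $H$ of radius comparable to $\eta^2\operatorname{diam}H$.

**Theorem A** (Conformal rigidity [DLL]). *There is $\eta>0$ with the following property. Let $\mathbf f$ and $\mathbf g$ be elements of the attractor with the same combinatorics. For each $n$, there is a univalent map $\varphi_n$ on $N_\eta(H_n(\mathbf f))$ that conjugates $f_n$ to $g_n$. It maps $H_n(\mathbf f)$ onto $H_n(\mathbf g)$, matches the critical values, and conjugates the semigroups on these sets. Its image contains a definite neighborhood of $H_n(\mathbf g)$.*

### 1.3. Neutral cascades

Rescale $f_{\theta_k}$ about its critical value at a level $n_k\to\infty$. The limits of its iterates form a *neutral cascade* $(\mathbf F^P)_P$, indexed by a semigroup that depends only on the combinatorics [DLL, §6.1]. Each $\mathbf F^P$ is a $\sigma$-proper map onto $\mathbb C$. The cascade is generated by the restrictions of these maps to the components of their domains that meet the bi-infinite critical orbit $\{C_P\}$.

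**Theorem B** (Affine rigidity [DLL]). *Neutral cascades with the same combinatorics are affinely conjugate.*

### 1.4. Polynomials with a common tail

Both theorems will follow from a statement about bounded type. Let $f=f_\theta$ have bounded type, Siegel disk $Z$ and critical value $v$. Write $v_j$, $j\in\mathbb Z$, for the orbit of $v=v_0$ in $\partial Z$. Let $a_m$ and $q_m$ be the partial quotients and denominators of $\theta\bmod 1$, and put $l_m=\operatorname{dist}(q_m\theta,\mathbb Z)$.

Let $\Pi:\mathbb H\to\mathbb C\setminus\overline Z$ be the universal covering of period $1$, extended to $\mathbb R$, with $\Pi(0)=v$. There is an increasing homeomorphism $t\mapsto\langle t\rangle$ of $\mathbb R$, fixing $0$ and commuting with integer translations, such that $\Pi\langle p\theta\rangle=v_{-p}$. We write $\langle s,t\rangle$ for the interval $[\langle s\rangle,\langle t\rangle]$.

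Two polynomials $f,g$ of bounded type form a *pair* if, after lowering the indices of each by an even number, we have $l_m^g=\gamma l_m$ for some $\gamma>0$ and all $m\ge0$. Then $h\langle t\rangle=\langle\gamma t\rangle^g$ conjugates their first return maps near $0$.

**Theorem C** (Asymptotic symmetry). *For every $\varepsilon>0$ there is $m$ such that, for every pair and every interval $[y-s,y+s]\subset\langle-l_m,l_m\rangle$,*
$$\left|\frac{h(y+s)-h(y)}{h(y)-h(y-s)}-1\right|<\varepsilon .$$

The point is that $m$ does not depend on the partial quotients.

### 1.5. Historical remarks

McMullen [Mc2] treated bounded type, and Yampolsky [Ya] proved the analogue of Theorem A for critical circle maps. Theorems A and B are due to Dudko, Lim and Lyubich [DLL]. Their separate theorem on backward parabolic towers is not considered here.

We take three ideas from [DLL] and [DLi]: external coordinates, butterflies with return times $q_m$ and $q_m+q_{m-1}$, and centers of bubbles as reference points. Lemma 4.3 is a finite version of the lake bounds in [DLL], with its own proof.

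Butterflies go back to de Faria [dF], and the pullback argument to Sullivan [Su]. Summing diameters over disjoint fat sets is the method of Schramm's transboundary extremal length [Sc]; compare [HK]. Excluding univalent line fields by nonlinearity is McMullen's idea [Mc1]. Section 7 uses the equality case of Grötzsch's inequality.

## 2. Outline, notations, and conventions

### 2.1. Main steps

Section 3 states the a priori bounds that we quote. Sections 4 and 5 build a butterfly for each polynomial and a conjugacy $\Phi$ for each pair. Near $0$, the map $\Phi$ is conformal almost everywhere outside a family of disjoint fat tiles. Section 6 deduces that its small-scale limits are uniformly quasiconformal. Section 7 shows that their maximal dilatation is $1$, which is Theorem C.

Section 8 uses Theorem C to replace a deep renormalization by the renormalization, at a fixed level, of another polynomial. At a fixed level, renormalization is known to be continuous on $\overline\Theta$. This accounts for all parabolic and Cremer limits at once.

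In comparison with [DLL], we need no dynamics of cascades, no enriched butterflies, no quasiconformal Thurston equivalence, no pseudo-bubbles and no hairiness theorem. We also do not need the zero-area theorem of [Li2].

### 2.2. Notation

Until Section 8, all rotation numbers have bounded type, and all levels exceed a universal constant. The words *bounded* and *definite* and the symbols $O,\lesssim,\asymp$ refer to constants that are independent of the rotation numbers and the levels.

Put $r_m=\langle l_m\rangle$ and $x_m=ir_m$. A set in $\mathbb H$ is *bounded at level $m$* if it lies within bounded hyperbolic distance of $x_m$. A *cone* at $y\in\mathbb R$ is a sector with vertex $y$ that makes definite angles with $\mathbb R$. We write $\|D\psi\|$ for the hyperbolic derivative and $|E|$ for area.

A *bubble* is a closed iterated preimage of $Z$ other than $\overline Z$. The *primary* bubble $B_p$, $p\ge1$, is rooted at $v_{-p}$ and is mapped onto $\overline Z$ by $f^p$. Its *center* $\alpha_p$ is mapped to $0$. We use the same symbols for the lifts under $\Pi$ rooted at $\langle t\rangle$, where $t\equiv p\theta$ and $|t|<\frac12$.

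Finally, $S_m\subset\overline Z\setminus\{0\}$ is the sector, radial in the linearizing coordinate, over the interior of the arc $\Pi\langle-l_m,l_m\rangle$.

## 3. A priori bounds

This section states the results that we quote and draws two consequences. We also use two qualitative facts about bounded type: $\partial Z$ is a quasicircle [Do], and the Julia set has zero area [Pe].

### 3.1. Real bounds and bubble bounds

Put $\lambda_m(t)=\langle t+l_m\rangle-\langle t\rangle$.

**Theorem 3.1** (Real bounds [DL1, Theorem 1.1], [DLi, §3]).

1. *$\lambda_m(t)\asymp\lambda_m(t')$ whenever $|t-t'|\le l_m$.*
2. *$\lambda_m(p\theta)\asymp\lambda_{m-1}(p\theta)$ whenever $1\le p\le q_m$.*

Reducing $p$ modulo $q_m$ and using (1), we get (2) for all $|p|=O(q_m)$. At such a point, the lengths $\lambda_j$, $j\ge m$, have bounded consecutive ratios. They decay geometrically because $2l_{j+2}<l_j$. In particular this holds for $r_j$. It also follows that distinct points $\langle bl_m+b'l_{m-1}\rangle$, with bounded integers $b,b'$, are at distance $\asymp r_m$.

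**Theorem 3.2** (Bubble bounds [DLi, Theorem A and §3], in external coordinates).

1. *If $q_{m-1}<p\le q_m$, then $B_p$ lies in a cone at its root and $\operatorname{diam}B_p\asymp\lambda_m(p\theta)$.*
2. *Non-primary bubbles have bounded hyperbolic diameter.*
3. *$\Pi$ is uniformly quasisymmetric on the union of the segment $[0,i]$ and the roots of the $B_{q_m}$.*

For (3), the Riemann map extends uniformly quasiconformally from the exterior of the pseudo-Siegel disk. The fjords filled in to make that disk are cut off by geodesics and avoid the set in question.

Put $d_m=|\Pi(x_m)-v|$. By (3), we have $d_m\asymp d_{m+1}\asymp|v_{-q_m}-v|$, and $d_m$ decays geometrically. Moreover, $\Pi[0,x_m]$ lies within $O(d_m)$ of $v$.

### 3.2. Sector renormalization

We use the theorem of [DL2] in the form recorded in [DLL, §§4.3–4.4]; see also [Li2, §2].

**Theorem 3.3** (Sector bounds [DL2]).

1. *The $n$th renormalization sector is a Jordan domain containing $v$. It meets $\partial Z$ in the short arc from $v_{-q_m}$ to $v_{-q_m-q_{m-1}}$, where $m=m(n)$ increases by $1$ or $2$ with $n$. Each side runs in $\overline Z$ from $0$ to an end of this arc and continues in the bubble rooted there. A summit outside $\overline Z$ joins the sides. Gluing the sides by $f^{q_{m-1}}$ gives a conformal map $\phi_n$ onto the unit disk minus a slit. It carries the first return map to $F=\mathcal R^nf$, and $Z$ to the Siegel disk $Z_F$.*
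2. *$\overline{Z_F}$ lies in a uniform quasidisk $\hat Z_F$ with $D(0,R)\subset\hat Z_F\subset D(0,R')$, where $0<R<R'<1$ are universal. The map $F$ is defined on a definite neighborhood of $\hat Z_F$. Its critical value $v_F$ lies on $\partial\hat Z_F$, at a definite distance from the slit.*
3. *Every sequence of renormalizations has a subsequence converging to a tower. Along it, the pre-renormalizations converge and the closed Siegel disks converge to the Mother Hedgehog. The boundary of the latter is the closure of the critical orbit under the semigroup.*
4. *For fixed $n$, the tower starting at $\mathcal R^nf_\theta$ depends uniformly continuously on $\theta$ in the topology of $\overline\Theta$.*

Let $E\ni0$ be the lift of the arc in (1). Define $\Pi_F$ from $Z_F$ and $v_F$ as we defined $\Pi$.

**Lemma 3.4** (Charts). *The map $\tau_F=\Pi_F^{-1}\circ\phi_n\circ\Pi$ extends from $E$ to a real-symmetric univalent map on a disk of radius $\asymp r_m$ about each point of $E$. On $E$ we have $\tau_F'\asymp1/r_m$.*

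*Proof.* Lift the part of the sector outside $\overline Z$ to a quadrilateral with base $E$. Its sides lie in cones at the ends of $E$. They are identified by a branch $\chi$ of $f^{-q_{m-1}}$. By reflection, real bounds and Koebe's theorem, $\chi$ has derivative $\asymp1$ on a disk of radius $\asymp r_m$ about an end of $E$.

Near the ends of $E$, extend the quadrilateral by its copies under $\chi^{\pm1}$. Suppose the summit, or one of its copies, comes within $\epsilon r_m$ of a point $y\in E$. Then arcs of semicircles about $y$ give a family of extremal width $\gtrsim\log(1/\epsilon)$ joining the boundary components of the glued annulus. That annulus is $\mathbb D\setminus\overline{Z_F}$ and has definite modulus, so $\epsilon\gtrsim1$.

Thus $\tau_F$ is univalent on a definite half-disk about $y$, and we reflect. The derivative estimate follows from Koebe's theorem, since $\tau_F(E)$ has length $1$. ∎

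**Lemma 3.5** (Round disks). *We have $|\phi_n'(v)|\asymp1/d_{m(n)}$. There is a universal $c>0$ such that $\overline Z\cap D(v,cd_j)\subset S_j$ for all $j$.*

*Proof.* Fix a small universal $\epsilon$. Join $v_F$, outside $\hat Z_F$, by an arc of diameter $\epsilon$ to a point $\zeta$ at distance $\asymp\epsilon$ from $\hat Z_F$. By Beurling's estimate, its lift under $\Pi_F$ has diameter $O(\sqrt\epsilon)$. So the lift stays in the chart at $0$, and it ends at a definite height. Hence $\phi_n^{-1}(\zeta)$ is at bounded hyperbolic distance from $\Pi(x_m)$, and $|\phi_n^{-1}(\zeta)-v|\asymp d_m$.

The map $\phi_n^{-1}$ is univalent on a definite disk about $v_F$. Koebe's theorem gives the first assertion and shows that the sector contains a disk of radius $\asymp d_m$ about $v$. This proves the second assertion for points of $\partial Z$.

Now decrease $c$. By Beurling's estimate, the base arc of $S_j$ has harmonic measure greater than $\frac12$ in $Z$ from every point of $Z\cap D(v,cd_j)$. Such a point lies in $S_j$. ∎

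## 4. Bubbles and lakes

In this section we bound the inverse branches that will form the butterfly. Fix a large even $m_0$. Let $J=\langle-l_{m_0},l_{m_0}\rangle$, and let $W\subset\mathbb H$ be the open half-disk over $J$. The map $\Pi$ is injective on $\overline W$. The estimates below do not depend on $m_0$, so they survive the shift of indices in §1.4.

### 4.1. Inverse branches

Each branch of $f^{-p}$ lifts to a univalent map $\mathbb H\to\mathbb H$ that is continuous on $\overline{\mathbb H}$. It is *real* on an interval if it maps that interval into $\mathbb R$. It is then a translation in the coordinate $t$, and it extends across the interval by reflection.

Let $\psi_p$ be the branch that is real just to the right of $0$ and sends $0$ to the root of $B_p$. Put $\xi_m=\psi_{q_m}$. The critical values of $f^p$ are $v_0,\dots,v_{p-1}$. Hence, for even $m$:

- $\xi_m$ is real on $T_m:=\langle0,l_{m-1}\rangle$, where it translates by $l_m$;
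- $\xi_{m-1}$ is real on $\langle0,l_{m-1}+l_{m-2}\rangle$, where it translates by $-l_{m-1}$.

If a branch $\chi$ of $f^{-s}$ is real near the root of $B_p$, then
$$\chi(B_p)=B_{p+s},\qquad\chi(\alpha_p)=\alpha_{p+s},\qquad\chi\circ\psi_p=\psi_{p+s}.\tag{4.1}$$
Otherwise $\chi(B_p)$ is a non-primary bubble.

Pull back a real point along a branch. Once $v$ separates it from the pullback of the interval where the branch is real, the next step puts it on $B_1$. It never returns to $\mathbb R$. Thus, for even $m$ and $p\in\{q_m,q_m+q_{m-1}\}$,
$$\psi_p\langle-l_{m_0},0\rangle\subset B_p,\qquad\psi_p\langle l_{m-1},l_{m-1}+l_m\rangle\subset B_{p-q_{m-1}}.\tag{4.2}$$
The first inclusion holds for every $p$.

**Lemma 4.1.** *Let $p\le q_m$, $j\ge m$ and $\rho_j=\lambda_j(p\theta)$. Then $\psi_p(x_j)$ is at bounded hyperbolic distance from $\psi_p(0)+i\rho_j$, and $\|D\psi_p(x_j)\|\asymp1$.*

*Proof.* The branch is univalent on the plane slit along $\mathbb R\setminus\operatorname{int}\langle0,l_{m-1}\rangle$. By real bounds, it maps $\langle l_{j+1},l_j\rangle$ to an interval of length $\asymp\rho_j$ within $O(\rho_j)$ of $\psi_p(0)$. Apply Koebe's theorem along a path from $\langle l_{j+1},l_j\rangle$ to $x_j$. ∎

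In particular, $\xi_m$ and $\xi_{m-1}$ preserve boundedness at level $m$. On sets bounded at level $m$, their hyperbolic derivatives are $\asymp1$.

### 4.2. Bubbles near their roots

**Lemma 4.2.** *For each $k$ there is $\epsilon>0$ with the following property. If $q_{m-1}<p\le q_m$, $z\in B_p$ and $\operatorname{Im}z<\epsilon\operatorname{diam}B_p$, then $f^p\Pi(z)\in S_{m+k}$.*

*Proof.* We may assume that $z$ is not the root. Choose $j$ with $\operatorname{Im}z\asymp\rho_j$. Then $j-m\to\infty$ uniformly as $\epsilon\to0$. By the cone condition and Lemma 4.1, $z$ is at bounded hyperbolic distance from $z'=\psi_p(x_j)$. Koebe's theorem for $\Pi$ gives $|\Pi z-v_{-p}|\lesssim|\Pi z'-v_{-p}|$.

By Lemma 3.5, the only critical value of $f^p$ in $D=D(v,cd_m)$ is $v$. On the component of $f^{-p}(D)$ containing $v_{-p}$, we therefore have $f^p=v+u^2$, where $u$ is univalent onto a round disk. For large $j-m$, the path $\Pi[0,x_j]$ stays in $D$. So the component contains $\Pi z'$, and $|u(\Pi z')|^2=d_j$.

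By Koebe's theorem for $u^{-1}$, the component also contains $\Pi z$, and $|f^p\Pi z-v|\lesssim d_j$. Apply Lemma 3.5 again. ∎

Call $z\in B_p$ *far* if $f^p\Pi(z)\notin S_{m+k}$ for some bounded $k$. The center is far. Far points have height $\asymp\operatorname{diam}B_p$. In particular, suppose that $p=bq_j+b'q_{j-1}\ge q_{j-2}$ with bounded $b,b'$. Then the far points of $B_p$ are bounded at level $j$.

### 4.3. Geometric bounds for lakes

**Lemma 4.3.** *Let $m$ be even, with $m-m_0$ larger than a universal constant.*

1. *The maps $\xi_m$ and $\xi_{m-1}\xi_m$ send $\overline W$ into a disk of radius $O(r_m)$ about $0$.*
2. *For each $\delta>0$, the maps $\xi_{m-1}\xi_m$ and $\xi_m^2$ send $\{z\in\overline W:\operatorname{dist}(z,T_m)\ge\delta r_m\}$ to a set bounded at level $m$. The bound depends on $\delta$.*

*Proof.* These maps are the $\psi_p$ with $p=q_m$, $q_m+q_{m-1}$ and $2q_m$. We treat real points first. For $y<0$, both assertions follow from (4.2) and Lemma 4.2. For $y\in\langle0,l_{m-1}+l_m\rangle$, assertion (1) follows from (4.2).

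Fix an even $j$ with $m_0\le j\le m-2$. Write $\xi=\xi_j$, $l=l_j$ and $a=a_{j+1}$, so that $l_{j-1}=al+l_{j+1}$. Let $k\ge2$ be bounded, and consider
$$y=\langle t\rangle,\qquad l_{j+1}+l_{j+k}\le t\le l_{j-1}+l .$$
With $k$ depending on $\delta$, these ranges cover all the points of $J$ that remain to be treated.

*Claim. The point $\xi^{a+1}(y)$ is at bounded hyperbolic distance from $\alpha_{bq_j}$ for some $1\le b\le a$.*

For some $0\le e\le a$, we have $\xi^e(y)=\langle t'\rangle$ with $l_{j-1}\le t'\le l_{j-1}+l$. By (4.2), the point $\xi^{e+1}(y)$ lies on $B=B_{q_j-q_{j-1}}$. Its image on $\partial Z$ under $f^{q_j-q_{j-1}}$ is $\Pi\langle t'-l_{j-1}\rangle$.

If $e=a$, then $t'-l_{j-1}=t-l_{j+1}\ge l_{j+k}$. The point is far, hence bounded at level $j$, and we take $b=1$.

If $e<a$, then $\xi^{e+2}(y)$ lies on the non-primary bubble $\xi(B)$. This bubble contains the image of the center of $B$, so it is bounded at level $j$. Thus $\xi^{e+2}(y)$ is at bounded distance from $\alpha_{q_j}$. Apply $\xi^{a-e-1}$, using (4.1) and the Schwarz lemma. This proves the claim.

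We have $\psi_{q_{j+1}+q_j}=\xi_{j-1}\xi^{a+1}$. This branch therefore sends $y$ to within bounded distance of the center of $B_{bq_j+q_{j-1}}$. That bubble is rooted in $\langle-l_{j-1},-l_{j+1}\rangle$ and has diameter $O(r_j)$. Hence
$$|\psi_{q_{j+1}+q_j}(y)|=O(r_j).\tag{4.3}$$

One more application of $\xi$ sends that bubble to a non-primary bubble rooted at a far point of $B_{q_j}$. So, with $s_j=q_{j+1}+2q_j$, the point $\psi_{s_j}(y)$ is bounded at level $j$. The center $\alpha_{s_j}$ is also bounded at level $j$. By (4.1) and the Schwarz lemma,
$$\operatorname{dist}_{\mathbb H}(\psi_p(y),\alpha_p)=O(1)\qquad\text{for all }p\ge s_j .$$
For our three values of $p$, the center $\alpha_p$ is bounded at level $m$. The inequality $p\ge s_j$ fails only when $j=m-2$ and $p=q_m=q_{j+1}+q_j$. In that case only (1) is asserted, and (4.3) gives it. This proves the lemma on $J$.

To pass to $\overline W$, write $r=r_m$. The harmonic function $U=\operatorname{Re}\frac{ir}{\psi_p+ir}$ satisfies
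$$\frac{r^2}{|\psi_p+ir|^2}\le U\le\frac r{|\psi_p+ir|}.$$
It is positive on $\mathbb H$ and $\gtrsim1$ on $J$. The harmonic measure of $J$ is at least $\frac12$ on $\overline W\cap\mathbb H$. So $U\gtrsim1$ there, which gives (1). By composition, the same bound holds for $\xi_m^2$.

For $z$ as in (2), the points of $J$ at distance at least $\delta r/2$ from $T_m$ have definite harmonic measure from $z$. On these points $\operatorname{Im}\psi_p\gtrsim r$. Hence $\operatorname{Im}\psi_p(z)\gtrsim r$, and (2) follows. ∎

## 5. Butterflies and the pullback argument

We now cut $W$ into cells and construct the conjugacy. From here through Section 7, butterfly levels are even. Fix $m_1$, with $m_1-m_0$ a universal constant, so that for $m\ge m_1-2$ the disk in Lemma 4.3(1) is much smaller than $W$.

### 5.1. The construction of butterflies

For $m\ge m_1$, put $\psi'_m=\xi_{m-1}\xi_m$ and $\psi''_m=\xi_m$. The *wings* are $U_m'=\psi_m'(W)$ and $U''_m=\psi''_m(W)$. Let $V_m$ be the interior of the part of $B_{q_m}$ that $f^{q_m}\Pi$ sends into $S_m$. Put
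$$X_m=\overline{U_m'\cup V_m\cup U_m''},\qquad A_m=W\setminus X_m .$$

**Lemma 5.1.** *The set $X_m$ is a closed Jordan disk meeting $\partial W$ in $\langle l_m-l_{m-1},\,l_m+l_{m-1}\rangle$. The closed wings meet only at the root of $B_{q_m}$. They meet $\overline{V_m}$ exactly in the arcs $\psi'_m\langle l_{m-1},l_{m-1}+l_m\rangle$ and $\psi''_m\langle-l_m,0\rangle$. Moreover, $\operatorname{dist}(A_m,T_m)\gtrsim r_m$.*

*Proof.* Both branches are injective on $\overline W$ and real exactly on $T_m$. Let $\xi_m^-$ be the branch of $f^{-q_m}$ that is real just to the left of $0$. Then $\psi'_m=\xi_m^-\xi_{m-1}$. The map $\xi_{m-1}=\psi'_{m-2}(\psi''_{m-2})^{a_{m-1}-1}$ sends $\overline W$ into itself.

Applying $f^{q_m}$, we see that a common point of the closed wings has the form $\xi_m^-(z)=\xi_m(z)$ with $z\in\overline W$. These two branches begin with the two different branches of $f^{-1}$, so $z=0$. Applying $f^{q_m}$ also identifies the intersections with $\overline{V_m}$. The topological assertions follow.

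For the distance estimate, it suffices to keep $\partial X_m\cap\mathbb H$ away from $T_m$. This boundary has three kinds of points.

- The sides of $V_m$ are far in $B_{q_m}$, so they have definite height.
- The arcs $\psi'_m\langle-l_m,0\rangle$ and $\psi_m''\langle l_{m-1},l_{m-1}+l_m\rangle$ lie in cones whose vertices are at distance $\asymp r_m$ from $T_m$.
- The other points are $\psi'_m(z)$ and $\psi_m''(z)$, with $z\in\partial W$ at distance $\gtrsim r_m$ from $T_m$.

In the last case, $\psi'_m(z)$ has height $\asymp r_m$ by Lemma 4.3. The point $\psi''_m(z)$ is not close to $0$, because $U'_m$ contains a half-disk of radius $\asymp r_m$ about $0$ by Koebe's theorem. If it were close to the rest of $T_m$, then Koebe's theorem for $\xi_{m-1}$ would make $\psi_m'(z)=\xi_{m-1}\psi_m''(z)$ close to $\mathbb R$. This is impossible. ∎

### 5.2. Cells and tiles

A *word of level $m$* is a composition, possibly empty, of $\psi'_m$ and $\psi''_m$. These two branches give the first return map of $f^{-1}$ to $T_m$. Hence any branch that is real near an interior point of $T_m$, and sends it into the interior of $T_m$, is a word of level $m$.

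In particular, $\psi'_{m+2}$ and $\psi''_{m+2}$ are words of level $m$, of length at least $2$. Also $V_{m+2}\subset w(V_m)$ for a word $w$ of level $m$, by (4.1). Thus $X_{m+2}\subset X_m$.

The sets $w(A_m)$ are the *cells* of level $m$. The cells and the sets $w(V_m)$ are pairwise disjoint. They cover $W$ up to a null set, since a point in infinitely many of the sets $w(W)$ projects to the Julia set.

Two sets $w(W)$ of level $m$ are nested or disjoint. It follows that every cell of level $m$ lies in a cell of level $m+2$. A *tile* is a cell $w(A_m)$ with $w$ of length at least $2$. Every cell of level $m$ that meets $X_{m+2}$ is a tile.

**Lemma 5.2.**

1. *Every tile $P$ of level $m$ has the form $\sigma(P^0)$, where $\sigma$ is a word and $P^0$ is bounded at level $m$. Tiles are fat: $(\operatorname{diam}P)^2\lesssim|P|$.*
2. *There is a universal $\kappa<1$ such that every tile $P$ of level $j$ meeting $X_m$, $m\ge j+2$, satisfies $\operatorname{diam}P\lesssim\kappa^{m-j}\operatorname{dist}(P,\mathbb R)$.*

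*Proof.* By Lemmas 5.1 and 4.3(2), every word of length $2$ sends $A_m$ to a set bounded at level $m$. The set $A_m$ contains a unit hyperbolic ball that is bounded at level $m$. Words of length $2$ have definite derivative on this ball. Koebe's theorem for $\sigma$ now gives (1).

For (2), consider the nested tiles $P=P_j\subset P_{j+2}\subset\dots\subset P_{m-2}$. If $P_{k+2}=w(A_{k+2})$, then it contains the two distinct cells $w(A_k)$ and $w\psi'_k(A_k)$ of level $k$. By the argument for (1), each of them has a definite fraction of its area. The tile $P_k$ misses at least one of them, so the areas decay geometrically. Finally, use fatness and $\operatorname{diam}P_{m-2}\lesssim\operatorname{dist}(P_{m-2},\mathbb R)$. ∎

### 5.3. The pullback argument

Let $f,g$ be a pair. Objects belonging to $g$ carry a superscript $g$.

**Proposition 5.3.** *The map $h|_J$ extends to a quasiconformal homeomorphism $\Phi:\overline W\to\overline{W^g}$ with $\Phi\circ w=w^g\circ\Phi$ for all words $w$. It maps each $V_m$ conformally onto $V_m^g$.*

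We claim no bound on the dilatation, and all constants in this proof may depend on the pair.

*Proof.* The map $h$ is quasisymmetric. The sets $U'=U'_{m_1}$, $U''=U''_{m_1}$ and $V=V_{m_1}$ are quasidisks, since pulling back a quasidisk univalently by a polynomial only introduces corners. Let $\beta:S_{m_0}\to S_{m_0}^g$ be the map $z\mapsto z^\gamma$ in the linearizing coordinates. It is conformal and has boundary values $h$. Let $h_0:\overline W\to\overline{W^g}$ be any quasiconformal extension of $h$.

Define $h_1$ to be $h_0$ on $\partial W$, the map $\psi^gh_0\psi^{-1}$ on each closed wing $\psi(\overline W)$, and the lift of $\beta$ on $\overline V$. By Lemma 5.1, these definitions agree where they overlap. They give a homeomorphism between the boundaries of the Jordan domains $A=A_{m_1}$ and $A^g$.

This boundary map extends quasiconformally into $A$ near each point of $\partial A$:

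- On $\partial W\setminus X_{m_1}$, use $h_0$.
- At a point on the boundary of just one of $U',U'',V$, use the fact that a quasiconformal map between quasidisks extends to the plane.
- Where $\partial V$ leaves a wing, use the lift of $\beta$.
- At the ends of $X_{m_1}\cap\mathbb R$, the relevant iterate has a simple critical point. Glue $h_0$ to $\beta$ in the dynamical plane, and take the local lift that sends $Z$ into $Z^g$.

In conformal coordinates on $A$ and $A^g$, the boundary map is therefore locally quasisymmetric, hence quasisymmetric [LV, Chapter II]. So $h_1$ extends to a quasiconformal homeomorphism of $\overline W$.

Define $h_{k+1}$ to be $\psi^gh_k\psi^{-1}$ on each wing and $h_1$ elsewhere. These maps have a common dilatation bound and common boundary values. They stabilize on every cell and every $w(V)$ of level $m_1$, and these sets are dense. Hence they converge to a quasiconformal map $\Phi$ that commutes with the words of level $m_1$. Deeper words, and deeper sets $V_m$, are covered by §5.2. ∎

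Thus $\Phi$ maps tiles to tiles at every level. It is conformal on the union $\mathcal C$ of all the sets $w(V_m)$. Extend $\Phi$, $\mathcal C$, the $X_m$ and the tiles by reflection in $\mathbb R$.

## 6. The length–area estimate

In this section we show that $\Phi$ is uniformly quasiconformal in the limit of small scales.

Take a sequence of pairs with conjugacies $\Phi_k$, and intervals $I_k\subset\langle-l_{m_k},l_{m_k}\rangle$ with $m_k\to\infty$. Send $I_k$ and $\Phi_k(I_k)$ to $[0,1]$ by increasing affine maps. We call the resulting maps $\Xi_k$ a *deep sequence*. Their inverses also form a deep sequence.

By Lemmas 5.1 and 5.2, the following holds on any compact set for large $k$. Almost every point lies in $\mathcal C$ or in a tile of level $m_1$. These tiles and their images are disjoint and fat. Their diameters are $o(1)$ times their distances to $\mathbb R$.

Write $\operatorname{diam}^\#$ for spherical diameter.

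**Lemma 6.1.** *Let $\Gamma_t$ be the circle of radius $t$ about $z_0$. Let $0<2t_1\le t_2$, and let $\mathsf a$ be a complex affine map. Then, with a universal constant,*
$$\limsup_{k\to\infty}\ \min_{t_1\le t\le t_2}\operatorname{diam}^\#\mathsf a\Xi_k(\Gamma_t)\ \lesssim\ \big(\log(t_2/t_1)\big)^{-1/2}.$$

*Proof.* Put $\Upsilon=\mathsf a\Xi_k$, and let $\Upsilon^\#$ be its spherical derivative on $\mathcal C$. For almost every $t$, the map $\Upsilon$ is absolutely continuous on $\Gamma_t$, and almost every point of $\Gamma_t$ lies in $\mathcal C$ or in a tile. Since $\Upsilon(\Gamma_t)$ is connected,
$$\operatorname{diam}^\#\Upsilon(\Gamma_t)\le\int_{\Gamma_t\cap\mathcal C}\Upsilon^\#\,ds+\sum_{P\cap\Gamma_t\ne\emptyset}\operatorname{diam}^\#\Upsilon(P).$$
Integrate against $dt/t$ over $[t_1,t_2]$. A tile $P$ receives weight $O(\operatorname{diam}P/\operatorname{dist}(P,z_0))$.

For large $k$, the function $|z-z_0|$ is nearly constant on each of these tiles, and the spherical density is nearly constant on each image. By fatness, the square of the weight of $P$ is $O(\int_P|z-z_0|^{-2})$. Likewise, $(\operatorname{diam}^\#\Upsilon P)^2$ is at most a constant times the spherical area of $\Upsilon P$.

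The tiles are disjoint and the sphere has finite area. By the Cauchy–Schwarz inequality, the integral of the right side is $O(\sqrt{\log(t_2/t_1)})$. Divide by $\log(t_2/t_1)$. ∎

**Proposition 6.2.** *Every deep sequence has a subsequence converging locally uniformly to a quasiconformal homeomorphism of $\mathbb C$ with universally bounded dilatation.*

*Proof.* By Lemma 6.1, each point is surrounded by small circles whose images are spherically small. The image of the enclosed disk omits $\infty$ and one of $0,1$, so it is small as well.

Similarly, there are large circles whose images are spherically small. These images enclose $0$ and $1$, so they are close to $\infty$. The same statements hold for the inverses. Hence a subsequence converges to a homeomorphism $\Xi$ of the sphere fixing $0,1,\infty$.

Let $t_1$ and $t_2$ be the minimum and maximum of $|\Xi(z')-\Xi(z)|$ on a circle $|z'-z|=\rho$. For $t_1<t<t_2$, the preimage of the circle of radius $t$ about $\Xi(z)$ meets $\overline D(z,\rho)$ and has diameter at least $\rho$. Apply Lemma 6.1 to $\Xi_k^{-1}$, with $\mathsf a(z')=(z'-z)/\rho$. It gives $t_2/t_1=O(1)$. So $\Xi$ is quasiconformal by the metric definition. ∎

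## 7. Asymptotic symmetry

Let $\mathcal L$ be the set of limits of deep sequences. Let $K<\infty$ be the supremum of their dilatations. In this section we prove that $K=1$.

### 7.1. Uniform nonlinearity

Take a sequence of polynomials and even levels $j_k\to\infty$, and rescale by $r_{j_k}$. By Lemma 4.1, we may assume that for each even $e\ge0$ the maps $\psi'_{j_k-e}$ converge to a univalent map $\chi_e:\mathbb H\to\mathbb H$. We may also assume that the points $x_{j_k-e}$ converge to a point $z_e$.

**Lemma 7.1.** *There is a universal $N$ such that no univalent map $u:\mathbb H\to\mathbb C$ conjugates all the $\chi_e$, $e\le N$, to affine maps.*

*Proof.* Suppose that $u\circ\chi_e=c_eu+\text{const}$. Put $M(z)=|u'(z)|\operatorname{Im}z$. Then
$$\|D\chi_e(z)\|\,M(\chi_ez)=|c_e|\,M(z).$$
By Koebe's theorem, $M$ takes comparable values at points within bounded hyperbolic distance. Taking $z=z_e$ gives $|c_e|\asymp1$.

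Let $e\ge2$. By Lemma 4.1, the point $\chi_e(z_0)$ lies in a cone at the left end of the base of the wing. By Lemma 4.3(2), the point $\chi_e^2(z_0)$ is then at bounded distance from $z_e$. Since $\|D\chi_e\|\le1$, we get $M(z_0)\lesssim M(z_e)$.

Also by Lemma 4.3(2), the point $\chi_0(z_e)$ is at bounded distance from $z_0$. Hence
$$M(z_e)\lesssim\|D\chi_0(z_e)\|\,M(z_0).$$
The two inequalities give $\|D\chi_0(z_e)\|\gtrsim1$.

The points $z_e$ are centers of disjoint hyperbolic balls of definite radius. So $\chi_0$ sends these balls to disjoint sets of definite hyperbolic area inside a bounded ball about $z_0$. This bounds $N$. ∎

Let $\Delta_j$ be an open hyperbolic ball about $x_j$ with a universal radius. Choose the radius so that $\Delta_j$ contains all the sets $P^0$ of level $j$, and contains $x_{j-e}$ and $\psi'_{j-e}(x_{j-e})$ for even $e\le N$, with a definite margin.

### 7.2. The equality case

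Suppose that $K>1$, and put $L(x+iy)=Kx+iy$. For a quasiconformal map $\Upsilon$, define the signed measure
$$\omega_\Upsilon(E)=\int_E\big(\operatorname{Jac}\Upsilon+K-2\operatorname{Re}\partial_x\Upsilon\big).$$
It has three properties.

(a) If $\Upsilon$ is $K$-quasiconformal, then $|\partial_x\Upsilon|^2\le K\operatorname{Jac}\Upsilon$. So the integrand is at least $|\partial_x\Upsilon-K|^2/K$. It vanishes only where $D\Upsilon=L$.

(b) Where $\Upsilon$ is conformal, the integrand equals $|\Upsilon'-1|^2+K-1$, which is at least $K-1$.

(c) For a square $Q$, the number $\omega_\Upsilon(Q)$ is $|\Upsilon Q|+K|Q|$ plus a boundary integral of $\Upsilon$. So it is continuous under locally uniform convergence to a quasiconformal map, even without a common dilatation bound.

Choose elements of $\mathcal L$ with points of differentiability in $\mathbb H$ at which the dilatation approaches $K$. Zoom in at these points and take a diagonal sequence. We obtain conjugacies $\Phi_k$ and similarity coordinates in the source and target in which $\Phi_k\to L$ near the unit square $Q_0$. Writing $\omega=\omega_{\Phi_k}$, we have by (c)
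$$\omega(Q_0)\to0.\tag{7.1}$$

In the diagonal choice, we may take $Q_0$ to lie in $X_m\cap\mathbb H$ with $m$ as large as we wish. By Lemma 5.2(2), we can therefore choose levels $j_k\to\infty$ with two properties. First, $Q_0\subset X_{j_k+2}$. Second, the tiles of level $j_k$ meeting $Q_0$ have diameters tending to $0$. From now on, we consider only these tiles.

For a tile $P=\sigma(P^0)$, choose a dyadic length $s_P\asymp\operatorname{diam}P$. Let $\mathcal F_P$ be the set of dyadic squares of side $s_P$ that meet $\sigma(\Delta_{j_k})$. By Koebe's theorem, the number of these squares is bounded. We take $s_P$ small enough that they lie in the $\sigma$-image of the unit neighborhood of $\Delta_{j_k}$.

**Lemma 7.2.** *There are $\epsilon_k\to0$ and $c>0$ such that, for large $k$ and every tile $P$,*
$$\omega(Q)\ge-\epsilon_k|Q|\quad\text{for all }Q\in\mathcal F_P,\qquad\qquad\sum_{Q\in\mathcal F_P}\omega(Q)\ge cs_P^2 .$$

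*Proof.* Suppose one of the assertions fails along a sequence of tiles $P_k=\sigma_k(P_k^0)$. We pass to subsequences freely. We have $\Phi_k\sigma_k=\sigma_k^g\Phi_k$. The maps $\Phi_k$, rescaled on $[0,r_{j_k}]$, converge to some $\Xi\in\mathcal L$. Let $\Delta$ be the limit of the rescaled balls $\Delta_{j_k}$.

Divide the source and target coordinates by $s_{P_k}$, and translate so that $\mathcal F_{P_k}$ becomes a fixed set of unit squares. This does not change $\omega(Q)/|Q|$. The maps $\sigma_k$ now converge to a univalent map $u$ on $\mathbb H$. After a translation and division by a suitable $t_k>0$, the maps $\sigma_k^g$ converge to a univalent map $u^g$. So, near the squares,
$$\Phi_k=t_k\Upsilon_k+\text{const},\qquad\Upsilon_k\to\Upsilon=u^g\circ\Xi\circ u^{-1},$$
and $\Upsilon$ is $K$-quasiconformal.

If $t_k\to0$, then $\omega(Q)\to K$ for each square. If $t_k\to\infty$, then $\omega(Q)\to\infty$. Both assertions hold in these cases. So $t_k\to t\in(0,\infty)$, and $\omega(Q)\to\omega_{t\Upsilon}(Q)\ge0$ by (a) and (c). This proves the first assertion.

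If the second fails, then (a) gives $D(t\Upsilon)=L$ almost everywhere on $u(\Delta)$. So the Beltrami coefficient of $\Xi$ on $\Delta$ is a nonzero constant times $\overline{u'}/u'$.

This coefficient is invariant under each $\chi_e$, because $\Xi\chi_e=\chi_e^g\Xi$. For $e\le N$, both $z_e$ and $\chi_e(z_e)$ lie in $\Delta$. Hence the holomorphic function $(u\circ\chi_e)'/u'$ is real near $z_e$, so it is constant on $\mathbb H$. This contradicts Lemma 7.1. ∎

### 7.3. Proof of Theorem C

Let $\mathcal F=\bigcup_P\mathcal F_P$. Let $Y$ be the union of the maximal squares of $\mathcal F$ that lie in $Q_0$. Almost every point of $Q_0\setminus Y$ lies in $\mathcal C$.

Call a tile $P$ *dominant* if every square of $\mathcal F_P$ is maximal in $\mathcal F$. If $P$ is not dominant, one of its squares lies in a square of some $\mathcal F_{P'}$ with $s_{P'}\ge2s_P$. Repeating this step leads to a dominant tile. Since the sizes at least double each time, every point of $Y$ lies within $O(s_P)$ of a dominant tile $P$.

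Let $Q_1$ be the concentric square of side $\frac12$. The Vitali covering lemma gives dominant tiles $P_1,P_2,\dots$ whose families $\mathcal F_{P_\nu}$ are disjoint and lie in $Q_0$, with $\sum s_{P_\nu}^2\gtrsim|Y\cap Q_1|$.

Apply the second inequality of Lemma 7.2 to these families and the first to all other maximal squares. Apply (b) to $Q_0\setminus Y$. For some $c'>0$ independent of $k$, we get
$$\omega(Q_0)\ge c'|Y\cap Q_1|+(K-1)|Q_0\setminus Y|-\epsilon_k\ge\tfrac14\min(c',K-1)-\epsilon_k .$$
This contradicts (7.1). Hence $K=1$.

Every element of $\mathcal L$ fixes $0$ and $1$, so it is the identity. If Theorem C failed, there would be a deep sequence with $\Xi_k(\frac12)\not\to\frac12$. This contradicts Proposition 6.2. ∎

## 8. Rigidity of bi-infinite towers

We first transfer Theorem C to the renormalized maps. We then use continuity at a fixed level to reach all combinatorics.

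### 8.1. Renormalizations with a long common past

**Proposition 8.1.** *Let $\theta_k,\theta'_k$ have bounded type. Suppose that $\mathfrak g^{n_k-N_k}\theta_k=\mathfrak g^{n'_k-N_k}\theta'_k$, where $N_k\to\infty$. Suppose also that $F_k=\mathcal R^{n_k}f_{\theta_k}$ and $G_k=\mathcal R^{n'_k}f_{\theta'_k}$ converge to towers starting at $F$ and $G$. Then $F$ and $G$ have a conjugacy as in Theorem A. It changes the Green's function by a bounded factor.*

*Proof.* The signed closest returns of $\theta_k$ and $\theta_k'$ are positively proportional from the stated levels on [Li1]. So the two polynomials form a pair, with a circle conjugacy $h_k$. The base $E$ of the $n_k$th sector lies arbitrarily deep in the common tail as $k\to\infty$.

Let $\varphi_k:\overline{Z_{F_k}}\to\overline{Z_{G_k}}$ be the conformal conjugacy matching the critical values. Its boundary values lift to a homeomorphism $h_k^*$ of $\mathbb R$ that commutes with integer translations. In the charts of Lemma 3.4,
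$$h_k^*=\tau_{G_k}\circ h_k\circ\tau_{F_k}^{-1}.$$
By Theorem C, the quasisymmetry constant of $h_k$ near $E$ tends to $1$. After passing to a subsequence, $h_k^*$ therefore converges to a map $\tau$ that is univalent on a strip of definite width about $\mathbb R$, with $|\tau'|\asymp1$.

The quasisymmetry constant of $\tau^{-1}h^*_k$ tends to $1$. At small scales this follows from Theorem C and the distortion bounds for the charts. At larger scales it follows from uniform convergence to the identity. So its Beurling–Ahlfors extension $b_k$ [BA] has dilatation tending to $1$, and $b_k$ commutes with integer translations.

Extend $\varphi_k$ to $N_\eta(\overline{Z_{F_k}})$, for a universal $\eta$, by $\Pi_{G_k}\circ\tau\circ b_k\circ\Pi_{F_k}^{-1}$. The curve $\partial Z_{F_k}$ is a quasicircle, hence removable. So the dilatation of the extended map tends to $1$.

These maps are bounded, fix $0$, and send $v_{F_k}$ to $v_{G_k}$. A subsequence therefore converges to a univalent map on $N_\eta(H_F)$. By Theorem 3.3(3), the limit maps $H_F$ onto $H_G$ and conjugates the semigroups there. By the identity theorem, it conjugates $F$ to $G$ on a definite neighborhood. The assertions about the image and the Green's function follow from $|\tau'|\asymp1$. ∎

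### 8.2. Proof of Theorem A

By shifting, it suffices to treat $n=0$. Bounded type is dense in $\overline\Theta$. By Theorem 3.3(4) and a diagonal argument, there are $\theta_k$ of bounded type and $n_k\to\infty$ such that $\mathcal R^{n_k}f_{\theta_k}$ converges to $\langle f_n\rangle_{n\ge0}$. We can also arrange that, for every $j\in\mathbb Z$, the symbols of $\theta_k$ at position $n_k+j$ converge to those of $\mathbf f$. Choose $\theta_k'$ and $n_k'$ for $\mathbf g$ in the same way.

Fix $N$. The numbers $\mathfrak g^{n_k-N}\theta_k$ and $\mathfrak g^{n'_k-N}\theta'_k$ have the same limit in $\overline\Theta$. By Theorem 3.3(4), the $N$th renormalizations of the corresponding polynomials converge to the same tower $\mathbf p^N$.

Let $N\to\infty$ along a subsequence on which $\mathbf p^N$ converges to a tower $\mathbf p$. For each $N$, choose $k=k(N)$ so large that both sequences of $N$th renormalizations converge to $\mathbf p$ as well. Proposition 8.1 conjugates $f_0$ to $p_0$, and $p_0$ to $g_0$. The composition is defined on $N_\eta(H_0(\mathbf f))$ for a smaller universal $\eta$. ∎

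**Remark 8.2** (Pseudo-Siegel disks). The external heights of the fjords tend to zero as the combinatorial threshold in [DLL] grows. For a large threshold, $N_\eta(H_n)$ therefore contains a definite neighborhood of the top pseudo-Siegel disk. This is the form of the theorem in [DLL, §10.4].

### 8.3. Proof of Theorem B

Let $\mathbf F$ be generated by $f_{\theta_k}$ at levels $n_k$, with affine rescalings $u_k$. By a small perturbation, we may take $\theta_k$ of bounded type. Pass to a subsequence along which $\mathcal R^{n_k+n}f_{\theta_k}$ converges for every $n\in\mathbb Z$.

By Lemma 3.5, the maps $u_k\circ\phi_{n_k+n}^{-1}$ have a univalent limit $\iota_n$ on a definite disk about the critical value of $f_n$. Since $d_m$ decays geometrically, $|\iota_n'|\to\infty$ as $n\to-\infty$. Construct $\iota_n^g$ in the same way for a second cascade $\mathbf G$ with the same combinatorics.

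The maps $\Lambda_n=\iota_n^g\circ\varphi_n\circ\iota_n^{-1}$ are univalent on disks about $0$ that exhaust $\mathbb C$ as $n\to-\infty$. By Theorem A, $\Lambda_n$ sends $C_P$ to $C_P^g$ whenever $P$ is a time of level $n$ or deeper and $C_P$ lies in its disk. Such points accumulate at $0$. Hence the $\Lambda_n$ extend one another and define an injective entire map $\Lambda$, which is affine.

The maps $\Lambda\mathbf F^P\Lambda^{-1}$ and $\mathbf G^P$ agree on the critical orbit. By Theorem 3.3(3), this orbit has no isolated points, so the two maps have the same germs along it. A $\sigma$-proper map onto $\mathbb C$ is unbounded along every path tending to the boundary of its domain. Its germ at a point therefore determines the component of the domain containing that point, and the map on that component. These restrictions generate the cascades, so $\Lambda$ conjugates $\mathbf F$ to $\mathbf G$. ∎
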